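\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algpseudocode}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eb}{\overline{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sign}{sign}

\title{Computing Uniform Equilibria in Adversarial Team\\ Markov Games in Polynomial Time}
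\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an adversarial team Markov game, agents who share an objective but randomize independently play against a single adversary. Approximate Nash equilibria of these games can be computed in time polynomial in the effective horizon $1/(1-\gamma)$. This bound is exponential in the encoding length of the discount factor $\gamma$, and it says nothing about undiscounted games.

We remove the dependence on the horizon. We give a deterministic algorithm that computes a \emph{uniform} $\epsilon$-equilibrium: one policy profile that is an $\epsilon$-Nash equilibrium from every initial state and for every sufficiently long horizon. Its running time is polynomial in $1/\epsilon$ and in the size of the game, where the agents contribute only the sum of their numbers of actions. No assumption is made on the transitions. The policies use memory, as they must, and stage $t$ is played in time polynomial in $\log t$ and the same parameters. As a corollary, we obtain a fully polynomial-time approximation scheme for history-dependent Nash equilibria of discounted games with $\gamma$ written in binary.

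The algorithm is a reduction to approximating values of two-player zero-sum games, which was recently shown to be possible in polynomial time. We replace the team by one player who pays for every correlation that the team could not reproduce, and we improve this proxy until a price cut no longer helps. The proxy is then turned into an equilibrium by two sequential tests for each team member.
\end{abstract}

\section{Introduction}

Markov games \citep{Shapley53} are the standard model of strategic interaction in a changing environment, and the basis of multi-agent reinforcement learning. Computing a Nash equilibrium is intractable even when there is only one state \citep{DGP09,CDT09}. Much of the theory therefore looks for classes of games in which equilibria can be found efficiently.

\emph{Adversarial team Markov games} are among the few such classes that combine cooperation with competition. A team of agents with identical interests, and with no shared randomness, faces one adversary \citep{vSK97}. \citet{KAPVCS22} showed that a stationary $\epsilon$-Nash equilibrium of the $\gamma$-discounted game can be computed in time polynomial in the numbers of states and actions, in $1/\epsilon$, and in $1/(1-\gamma)$.

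Discounting is essential to that result. It makes the value function smooth, and the algorithm is a gradient method whose step size vanishes as $\gamma\to1$. Many natural objectives have no discount factor: a long-run average cost, the probability of ever reaching a target, or the probability of never failing. For these objectives payoffs are discontinuous in the policies, and stationary approximate equilibria need not exist \citep{BF68}. The existence of undiscounted equilibria with more than two players was itself an open problem for decades (see Section~\ref{sec:related}).

With two players the horizon is no longer an obstacle. Building on \citet{OpenAI26}, \citet{ACIT26} approximate the value of any undiscounted zero-sum Markov game in polynomial time. A team, however, is not a single player. Its mixed actions form a nonconvex set, the minimax theorem fails, and the best payoff it can guarantee is NP-hard to approximate already in one stage \citep{BCIKMP10}. This leaves the following question.
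\begin{equation}\tag{$\bigstar$}\label{q}
\parbox{0.85\textwidth}{\centering\emph{Are adversarial team Markov games tractable only because of discounting, or can their equilibria be computed efficiently however patient the players are?}}
\end{equation}
We show that discounting is not needed.

\subsection{Our Results}

We use the standard solution concept for patient players. A profile is a \emph{uniform $\epsilon$-equilibrium} if, for all large enough $T$, no player can improve the expected average reward over $T$ stages by more than $\epsilon$. We write $|\cG|$ for the size of the game (Section~\ref{sec:model}). It counts the sum, not the product, of the agents' numbers of actions.

\begin{theorem}[Informal]\label{thm:informal}
There is a deterministic algorithm that computes a uniform $\epsilon$-equilibrium of any adversarial team Markov game $\cG$, together with an approximation of its payoff, in time $\poly(|\cG|,1/\epsilon)$. Each policy is a program that plays stage $t$ in time $\poly(|\cG|,1/\epsilon,\log t)$.
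\end{theorem}

\begin{corollary}\label{cor:disc}
Let $\gamma\in[0,1)$ be a rational number with $\langle\gamma\rangle$ bits. An $\epsilon$-Nash equilibrium for the normalized $\gamma$-discounted payoff can be computed in time $\poly(|\cG|,1/\epsilon,\langle\gamma\rangle)$. The memory of its policies and their time per stage obey the same bound.
\end{corollary}

There is no ergodicity or mixing assumption, and no distribution mismatch coefficient. Reachability and safety objectives are covered by making the relevant states absorbing. For a team of one agent, Theorem~\ref{thm:informal} computes uniformly $\epsilon$-optimal policies in zero-sum games, whereas \citet{ACIT26} compute values only.

The theorem is tight in two respects. A normal-form game is a Markov game in which the first stage leads to an absorbing state, so that later threats have no force. Consequently, the dependence on $1/\epsilon$ cannot be made polylogarithmic unless CLS has polynomial-time algorithms \citep{BR21,AKPVM23}. Likewise, the adversary cannot be replaced by a team of two unless PPAD has polynomial-time algorithms \citep[Theorem~5.4]{APSY26}.

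Our equilibria depend on the history and use threats, and we do not claim subgame perfection. Dependence on the history is unavoidable in Theorem~\ref{thm:informal} \citep{BF68}. We do not know whether it is needed in Corollary~\ref{cor:disc}, which therefore does not subsume the stationarity guarantee of \citet{KAPVCS22}. The horizon from which Theorem~\ref{thm:informal} applies can be doubly exponential. This too is unavoidable with two players \citep[Section~1]{ACIT26}.

\subsection{Overview of Techniques}

As in \citet{vSK97} and \citet{KAPVCS22}, we locally optimize the payoff that the team can guarantee, and then extend the result to an equilibrium. Without discounting both steps need new arguments. A good team policy may use smaller and smaller probabilities as play goes on, so a search over stationary policies is not enough.

\paragraph{A two-player proxy for the team.} At each state we fix a mixed action profile, the \emph{center}, and let a single player perturb it. Mixing perturbations of different agents creates correlation that the team cannot reproduce. The discrepancy is of second order, and we charge the single player a price that exceeds it. The result is a finite two-player zero-sum game $\cH$ whose value the real team can guarantee. All vanishing probabilities are handled inside $\cH$, so the center needs only polynomially many bits.

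\paragraph{Improving the proxy.} We compare $\cH$ with a game $\cH_0$ that has lower prices and more perturbations. We also compare it with the games $\cH_1,\dots,\cH_n$ in which one agent alone moves freely. If one of them is noticeably better for the team, we locate its near-optimal actions, move the center there, and shrink the perturbations. Smaller perturbations justify lower prices, so the gain is kept. After polynomially many rounds, no comparison shows a gain.

\paragraph{From the proxy to an equilibrium.} The team now plays well in $\cH$, and the adversary plays well in $\cH_0$. The two values nearly agree, so the expected slack in their optimality inequalities is small even when summed over infinitely many stages. It follows that each agent is nearly indifferent among the actions it uses. Small gains could still add up, and we rule this out with statistical tests. What makes this possible is that a value process on $S$ states has expected total variation $O(S)$, whatever the horizon. One test records an agent's accumulated gain. A second test detects an agent who steers play toward histories with large slack or variation. An agent $i$ who fails a test is held to the value of $\cH_i$.

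\paragraph{From values to policies.} The two-player algorithm returns only values, and good policies may involve doubly exponentially small probabilities. We recover a policy digit by digit from value queries, and combine it with the counter of \citet{MN81}. Stage $t$ needs accuracy only of order $1/t^2$, because such errors are summable.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} We write $[n]=\{1,\dots,n\}$, $u^+=\max(u,0)$ and $u\wedge u'=\min(u,u')$. For a nonnegative vector $\alpha$, $|\alpha|$ is the sum of its entries. The point mass at $a$ is $e_a$. Vector inequalities are coordinatewise, $\|\cdot\|$ is the maximum norm, and $\log$ has base $2$.

\subsection{Adversarial Team Markov Games}\label{sec:model}

A game $\cG$ has a set $\cS$ of $S$ states, $n\ge1$ team agents and one adversary. Agent $l$ has a set $\cA_l$ of $A_l$ actions, and the adversary has a finite action set $\cB$. Put $\cA=\prod_l\cA_l$ and $A=\sum_lA_l$. At stage $t=0,1,\dots$, in state $s_t$, the players simultaneously choose $a_t\in\cA$ and $b_t\in\cB$. The reward is $r_t=r(s_t,a_t,b_t)$, and $s_{t+1}$ is drawn from $P(\cdot\mid s_t,a_t,b_t)$. States and actions are publicly observed. The adversary maximizes the reward and every agent minimizes it. Rewards lie in $[0,1]$. After halving the rewards and $\epsilon$, we assume that they lie in $[0,\frac12]$. We also assume that $1/\epsilon$ is an integer.

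A \emph{team profile} is a tuple $x\in\prod_l\Delta(\cA_l)$, and $x^\otimes\in\Delta(\cA)$ is its product distribution. We extend $r$ and $P$ linearly to distributions over actions.

All rewards and transition probabilities are rational, with a given common denominator. The size $|\cG|$ is the length of the description of $\cG$. We take it to be at least $S+A+|\cB|$ plus the bit length of that denominator. Like \citet{KAPVCS22}, we assume that $r(s,x^\otimes,b)$ and $P(\cdot\mid s,x^\otimes,b)$ can be evaluated in polynomial time for rational $x$. This holds for explicit tables and for the usual succinct representations.

\subsection{Policies, Value Functions, and Uniform Equilibria}

A policy maps public histories to mixed actions, and different players randomize independently. For a policy profile $\pi=(\pi_{\rm team},\pi_{\rm adv})$ and an initial state $s$, let
\[
V^T_s(\pi)=\E\Big[\frac1T\sum_{t<T}r_t\Big],\qquad V^\gamma_s(\pi)=\E\Big[(1-\gamma)\sum_{t\ge0}\gamma^tr_t\Big].
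\]
A profile is an $\epsilon$-Nash equilibrium for one of these payoffs if, from every initial state, no single player can improve it by more than $\epsilon$ by changing policy.

\begin{definition}
A profile is a \emph{uniform $\epsilon$-equilibrium} if there is $T_0$ such that it is an $\epsilon$-Nash equilibrium for $V^T$ for every $T\ge T_0$.
\end{definition}

Since $V^\gamma=(1-\gamma)^2\sum_{T\ge1}T\gamma^{T-1}V^T$, such a profile is also a $2\epsilon$-Nash equilibrium for every $\gamma$ close enough to $1$. A policy is \emph{efficient} if a deterministic program implements it as follows. At stage $t$ the program reads the latest observation, updates its memory, and outputs a rational mixed action, all in time $\poly(|\cG|,1/\epsilon,\log(t+2))$.

\subsection{Auxiliary Zero-Sum Games}

An \emph{auxiliary game} $\cH$ lists, for each $s\in\cS$, finitely many pairs $(q,p)$. Here $q\in\Delta(\cA)$ is a rational product distribution, and $p\in[0,1]$ is a rational \emph{price}. Player Min chooses a pair, and player Max simultaneously chooses $b\in\cB$. The reward is $r(s,q,b)$. With probability $\frac12$ the state moves according to $P(\cdot\mid s,q,b)$. With probability $p/2$ it moves to a new absorbing state with reward $2$. Otherwise it stays at $s$. A mixed action of Min acts like the corresponding convex combination of pairs, which we again write as $(q,p)$.

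For a stopping probability $\lambda\in(0,1)$, that is, a discount factor $1-\lambda$, define the \emph{rate} $\theta=2\lambda/(1-\lambda)$. Let $\val_\theta(\cH)\in\R^{\cS}$ be the normalized discounted value. The residual of Shapley's equation at $w\in\R^\cS$ is $(1-\lambda)/2$ times
\begin{equation}\label{eq:R}
R^{\theta,w}(s,(q,p),b)=\theta\big(r(s,q,b)-w(s)\big)+\sum_{s'}P(s'\mid s,q,b)\,w(s')-w(s)+p\big(2-w(s)\big).
\end{equation}
We use the following standard facts \citep{Shapley53,MN81}.
\begin{itemize}
\item[(F1)] For $\theta>0$, both players have stationary policies that are optimal from every state. Suppose Min fixes a stationary policy and $w$ is the value of Max's best response. Then $R^{\theta,w}\le0$ for that policy against every action. Symmetrically, a stationary policy of Max satisfies $R^{\theta,w}\ge0$. In both cases we call $w$ the \emph{guarantee} of the policy.
\item[(F2)] If at every state some mixed action of Min has $R^{\theta,w}\le0$ for all $b$, then $\val_\theta(\cH)\le w$.
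\item[(F3)] The limit $\val(\cH)=\val_0(\cH)\coloneqq\lim_{\theta\to0}\val_\theta(\cH)$ exists and equals the limit-average value.
\end{itemize}
We also use two results about finite two-player zero-sum Markov games with rewards in $[0,1]$ and rational data written in binary.

\begin{theorem}[{\citealp[Theorem~1.1]{ACIT26}}]\label{thm:oracle}
Given such a game and an integer $j$ in unary, the following can be approximated within $2^{-j}$ at every state in deterministic polynomial time: the limit-average value, and the discounted value with stopping probability $2^{-M}$, where $M$ is given in binary.
\end{theorem}

A discounted game with a rational stopping probability written in binary is a special limit-average game. So Theorem~\ref{thm:oracle} approximates $\val_\theta(\cH)$ when $\theta=0$, when $\theta$ is a rational in binary, and when $\theta$ comes from $\lambda=2^{-M}$ with $M$ in binary. We call these rates \emph{admissible}.

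\begin{theorem}[{\citealp[Theorem~3]{OB21}; see also \citealp{HKLMT11}}]\label{thm:rate}
There is a fixed polynomial $Q$ such that the following holds for every such game of bit length $m$, with $N=2^{Q(m)}$. For all integers $j\ge1$ and all $0<\lambda\le2^{-jN}$, the discounted value with stopping probability $\lambda$ is within $2^{-j}$ of the limit-average value.
\end{theorem}

For an auxiliary game, whose rewards lie in $[0,2]$, this gives
\begin{equation}\label{eq:rate}
\|\val_\theta(\cH)-\val(\cH)\|\le4\theta^{1/N}\qquad\text{for all }\theta>0,\text{ with }N=2^{\poly(|\cH|)}.
\end{equation}

\section{Main Result}\label{sec:main}

The precise form of Theorem~\ref{thm:informal} is as follows.

\begin{theorem}\label{thm:main}
Given $\cG$ and $\epsilon$, one can compute in deterministic time $\poly(|\cG|,1/\epsilon)$ a vector $\hat v\in\mathbb Q^\cS$ and a profile $\pi$ of efficient policies with the following property. There is $T_0$ such that, for all $T\ge T_0$, all $s\in\cS$, all $i\in[n]$ and all policies $\pi'_{\rm adv}$ and $\pi_i'$,
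\begin{equation}\label{eq:main}
V^T_s(\pi_{\rm team},\pi'_{\rm adv})\le\hat v(s)+\frac\epsilon2,\qquad V^T_s(\pi'_i,\pi_{-i})\ge\hat v(s)-\frac\epsilon2.
\end{equation}
In particular, $\pi$ is a uniform $\epsilon$-equilibrium.
\end{theorem}

Section~\ref{sec:alg} describes the algorithm, Section~\ref{sec:analysis} states what it finds, and Section~\ref{sec:ext} builds the equilibrium. The proofs are in the appendices. We use the parameters
\begin{equation}\label{eq:params}
\Lambda=\frac{20n}{\epsilon},\qquad \mu=\frac1{10^4S\Lambda^5},\qquad \delta=\frac{\mu}{32A\Lambda^3},\qquad \sigma=\frac{\delta}{48S},\qquad K=8A^2.
\end{equation}

\subsection{Our Algorithm}\label{sec:alg}

\begin{definition}
A \emph{chart} is a triple $(x,k,\rho)$. The \emph{radius} $\rho\le\mu/4$ is the reciprocal of a positive integer. The \emph{center} $x$ is a team profile whose entries are multiples of $\rho/K$. The index $k\in[n]$ is the \emph{free agent}.
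\end{definition}

The algorithm keeps one chart for each state. The charts define $n+2$ auxiliary games. In each of them, an action of Min is a profile that differs from the center in at most one agent, together with a price. There are two kinds of perturbation.
\begin{itemize}
\item A \emph{nudge} $(l,a)$ of size $u$ replaces $x_l$ by $(1-u)x_l+ue_a$.
\item A \emph{transfer} $(l,a,a')$ moves mass $\mu x_l(a)$ from $a$ to $a'$ in $x_l$.
\end{itemize}
At a state with chart $(x,k,\rho)$, Min has the following actions.
\begin{itemize}
\item In $\cH$: the center at price $0$, and all nudges $(l,a)$ of size $\rho$. A nudge has price $100\rho^2$ if $l\ne k$, and price $0$ if $l=k$.
\item In $\cH_0$: the center at price $0$, all nudges $(l,a)$ of size $2\rho$, and all transfers. A nudge has price $32\rho^2$ if $l\neq k$, and price $0$ if $l=k$. A transfer $(l,a,a')$ has price $16\mu^2x_l(a)$.
\item In $\cH_i$, for $i\in[n]$: the profiles $(e_a,x_{-i})$ for $a\in\cA_i$, at price $0$.
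\end{itemize}
Min always has an action of price $0$, so all these games have values in $[0,\frac12]$.

\paragraph{Mixed actions.} Define the affine map
\[
\Lin_x(z)=\sum_{l\in[n]}(z_l,x_{-l})^\otimes-(n-1)x^\otimes .
\]
It equals $z^\otimes$ when $z$ differs from $x$ in at most one agent. Hence a mixed action of Min has $q=\Lin_x(z)$, where $z$ is the corresponding average of the profiles. We call $z$ the \emph{profile} of the mixed action.

In $\cH$ and $\cH_0$, let $\alpha_l(a)$ be the weight of the nudge $(l,a)$ times its size. Let $\psi_l$ be the expected mass moved by transfers of agent $l$, and let $\psi=\sum_l\psi_l$. The \emph{exposure} of the mixed action is
\[
\chi=\rho\,|\alpha_{-k}|+\mu\psi .
\]
In $\cH_1,\dots,\cH_n$ we set $\chi=0$. The price is then $100\chi$ in $\cH$, and $16\chi$ in $\cH_0,\dots,\cH_n$. The mixed actions of $\cH$ correspond exactly to the vectors $\alpha\ge0$ with $|\alpha|\le\rho$, and their profiles are $z_l=(1-|\alpha_l|)x_l+\alpha_l$.

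The exposure bounds the correlation that the team cannot reproduce. In all of these games (Lemma~\ref{lem:lin}),
\begin{equation}\label{eq:lin}
\|z^\otimes-\Lin_x(z)\|_1\le8\chi .
\end{equation}
Every mixed action of $\cH$ is available in $\cH_0$ at no higher price. By (F1)--(F3), $\val(\cH_0)\le\val(\cH)$.

Algorithm~\ref{alg} uses two subroutines. \emph{Localization} (Lemma~\ref{lem:loc}) confines Min to a tiny simplex of mixed actions at every state, and barely changes the value. \emph{Recentering} (Lemma~\ref{lem:recenter}) finds a chart of radius $\rho'=\mu\rho/(20K)$ in which Min does at least as well as in that simplex.

\begin{algorithm}[ht]
\caption{Chart improvement}\label{alg}
\begin{algorithmic}[1]
\State Give each state a chart with a pure center, free agent $1$ and radius $\mu/4$.
\Loop
\State Compute $\hat v,\hat v^0,\dots,\hat v^n$ within $\delta/10$ of $v=\val(\cH)$ and $\val(\cH_0),\dots,\val(\cH_n)$.
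\State \textbf{if} $\hat v^i\ge\hat v-\frac45\delta$ for all $i\in\{0,\dots,n\}$ \textbf{then return} the charts and $\hat v$.
\State Choose an index $i$ that fails this test.
\State Localize Min in $\cH_i$ at rate $0$ with tolerance $\delta/10$, to diameter $(\rho')^2$ at each state.
\State Let $u$ be the value of the localized game.
\State Find $c\in[0,\delta/4]$ with $u(s)+c\ne v(s)$ for all $s$, and the set $I=\{s:u(s)+c<v(s)\}$.\label{line:c}
\State Recenter the charts of the states in $I$.
\EndLoop
\end{algorithmic}
\end{algorithm}

\subsection{Analyzing Chart Improvement}\label{sec:analysis}

Call the charts \emph{stable} if $\val(\cH_i)\ge\val(\cH)-\delta$ for all $i\in\{0,\dots,n\}$.

\begin{proposition}\label{prop:conv}
Algorithm~\ref{alg} returns stable charts after at most $2S/\delta$ improvements, in time $\poly(|\cG|,1/\epsilon)$.
\end{proposition}

The proof, in Appendix~\ref{app:conv}, shows that each improvement lowers $\val(\cH)$ by at least $\delta/4$ at some state and raises it nowhere. The radius may become exponentially small, but its bit length grows only additively.

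\subsection{Efficient Extension to Uniform Equilibria}\label{sec:ext}

We first need policies for the auxiliary games. Each policy comes with a \emph{certificate}: a sequence of one-stage gains whose sum controls the rewards along every play. Because the bounds hold along every play, we can use the policies in $\cG$ itself.

A \emph{gain} at stage $t$ is a quantity of the form $\vartheta r_t+g(s_{t+1})$ that takes values in an interval of length $2$. The number $\vartheta$ and the function $g$ are fixed before the stage is played. We write $\E_{q,y}$ for the expectation over stage $t$ of $\cG$ when $a_t\sim q$ and $b_t\sim y$ independently. Every gain $G$ satisfies
\begin{equation}\label{eq:lip}
|\E_{q,y}G-\E_{q',y}G|\le\|q-q'\|_1 .
\end{equation}

\begin{proposition}\label{prop:cert}
Let $\cH'$ be an auxiliary game with an action of price $0$ at every state, and let $v=\val(\cH')$. There are a constant $C$ and two deterministic rules with the following properties. The rules read a sequence $s_0,r_0,s_1,r_1,\dots$ of states and rewards of $\cG$, and take time $\poly(|\cG|,|\cH'|,1/\delta,\log(t+2))$ at stage $t$.

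After reading $s_t$, Max's rule outputs $y_t\in\Delta(\cB)$, a gain $G_t$, a number $\kappa_t\in[\frac12,\frac32]$, and a function $\Gamma_t$ of $s_{t+1}$ with $\Gamma_t\ge|G_t|$. For every mixed action $(q,p)$ of Min at $s_t$,
\begin{equation}\label{eq:max1}
\E_{q,y_t}G_t\ge-2p .
\end{equation}
For every sequence and every $T$,
\begin{align}
\sum_{t<T}G_t+\frac1C\Big(\sum_{t<T}(v(s_t)-r_t-\delta)\Big)^+&\le v(s_T)-v(s_0)+\delta,\label{eq:max2}\\
\sum_{t<T}(\kappa_tG_t+\sigma\Gamma_t)&\le v(s_T)-v(s_0)+\delta.\label{eq:max3}
\end{align}

After reading $s_t$, Min's rule outputs a mixed action $(q_t,p_t)$ and a gain $G'_t$. For every $b\in\cB$, every sequence and every $T$,
\begin{align}
\E_{q_t,b}\,G'_t&\ge p_t,\label{eq:min1}\\
\sum_{t<T}G'_t+\frac1C\Big(\sum_{t<T}(r_t-v(s_t)-\delta)\Big)^+&\le v(s_0)-v(s_T)+\delta.\label{eq:min2}
\end{align}
The number $\kappa_t$ is a multiple of $\sigma$. The weights of the mixed actions and the coefficients of $G_t$, $G_t'$ and $\Gamma_t$ are dyadic.
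\end{proposition}

The proof is in Appendix~\ref{app:cert}. Now fix stable charts. The profile $\pi$ has two phases.

\paragraph{The regular phase.} Every agent runs Min's rule for $\cH$. At stage $t$ it gives a mixed action with some profile $z_t$ and exposure $\chi_t$, and agent $l$ plays $z_{t,l}$. The adversary runs Max's rule for $\cH_0$ and plays $y_t$. Both rules are deterministic functions of the public history, so no communication is needed.

Let $G'_t$ and $(G_t,\kappa_t,\Gamma_t)$ be the outputs of the two rules. Write $\Eb_t=\E_{z_t^\otimes,y_t}$ for the prescribed expectation over stage $t$. Write $\Eb_t[\,\cdot\mid i,a]$ for the same expectation with the action of agent $i$ fixed to $a$. These are functions of the history, and they are defined whether or not anybody deviates.

\paragraph{The tests.} For $a\in\cA_i$, put
\[
f_{t,i}(a)=\Eb_t[G_t\mid i,a],\qquad \bar f_{t,i}(a)=f_{t,i}(a)\wedge\big(\min\nolimits_{a'}f_{t,i}(a')+33\mu\big).
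\]
Let $\xi_{t,i}$ be $\bar f_{t,i}$ minus its mean under $z_{t,i}$, and let $\nu_{t,i}$ be its variance under $z_{t,i}$. The first statistic becomes negative when agent $i$ keeps choosing actions that hurt the adversary:
\[
Y_{t,i}=\sum_{u<t}\big(\xi_{u,i}(a_{u,i})+\Lambda^2\nu_{u,i}\big).
\]
For the second statistic, put
\[
J_t=\kappa_tG_t+\sigma\Gamma_t+G'_t,\qquad U_t=4\delta-\sum_{u<t}\big(J_u-\Eb_uJ_u\big).
\]
Lemma~\ref{lem:budget} shows that $U_t$ is positive, and that it bounds the slack and variation accumulated so far. The second statistic is the share of agent $i$ in the growth of $U_t$. It starts at $W_{0,i}=1$, and
\[
W_{t+1,i}=W_{t,i}\cdot\frac{\Eb_t[U_{t+1}\mid i,a_{t,i}]}{U_t},\quad\text{rounded up to a multiple of }2^{-\lceil2\log(t+2)\rceil}.
\]
Let $\tau$ be the first $t$ at which $Y_{t,i}\le-1/\Lambda$ or $W_{t,i}\ge\Lambda$ for some $i$, with $\tau=\infty$ if there is none. The smallest such $i$ is \emph{accused}.

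\paragraph{The punishment phase.} From stage $\tau$ on, every agent plays its component of the center at the current state. The adversary starts Max's rule for $\cH_i$, where $i$ is the accused agent.

\begin{proposition}\label{prop:ext}
If the charts are stable and $\|\hat v-\val(\cH)\|\le\delta$, then $\pi$ is efficient and satisfies \eqref{eq:main} for all large enough $T$.
\end{proposition}

The proof is in Appendix~\ref{app:ext}. Propositions~\ref{prop:conv} and~\ref{prop:ext} together prove Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:disc}]
Add two absorbing states, with rewards $1$ and $0$. From $(s,a,b)$, move to them with probabilities $(1-\gamma)r(s,a,b)$ and $(1-\gamma)(1-r(s,a,b))$. With the remaining probability $\gamma$, move according to $P$. Policies of $\cG$ correspond to policies of the new game before absorption. For every profile, $V^T$ in the new game converges to $V^\gamma$ in $\cG$.

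Apply Theorem~\ref{thm:main} to the new game with accuracy $\epsilon/2$, and let $T\to\infty$. This gives \eqref{eq:main} for $V^\gamma$ with error $\epsilon/4$. Now let all policies switch to a fixed action after $\lceil\log(4/\epsilon)/(1-\gamma)\rceil$ stages. Every discounted payoff changes by at most $\epsilon/4$. Before the switch, $\log t$ is polynomial in $\langle\gamma\rangle$ and $1/\epsilon$.
\end{proof}

\section{Further Related Work}\label{sec:related}

\paragraph{Team games.} \citet{vSK97} proved that an optimal team strategy extends to a Nash equilibrium. \citet{KAPVCS22} and \citet{AKPVM23} showed that an approximate stationary point is enough, and \citet{KYP24} learn equilibria of discounted games from samples. The bounds for Markov games in this line of work are polynomial in $1/(1-\gamma)$. Games between two teams are PPAD-hard \citep{APSY26,BCCH26}.

\paragraph{Undiscounted Markov games.} Uniform equilibria were obtained by \citet{MN81} for two-player zero-sum games, by \citet{Vieille00} for all two-player games, and by \citet{Solan00} for absorbing games between two teams. Recent preprints treat any number of players. They cover uniform equilibria of absorbing games \citep{Absorbing26}, limit-average payoffs \citep{LimAvg26}, and bounded Borel payoffs \citep{Yin26}. Our contribution is the polynomial-time algorithm, and it uses none of the multiplayer existence theorems. The counter in Appendix~\ref{app:cert} is that of \citet{MN81}. We add its implementation from value queries and the variation bound \eqref{eq:max3}. That bound uses a convex function with a kink at each value, a device that also appears in \citet[Section~4]{ACIT26}.

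\paragraph{Threats and statistical tests.} \citet{LS05} use threats to compute equilibria of two-player repeated games efficiently. With three players the problem is PPAD-hard \citep{BCIKMP10}. Statistical tests are a classical tool in stochastic games, and \citet{AGHSS24} prove in great generality that a deviator can be identified. Our statistic $W$ is in the spirit of their likelihood-ratio argument. It is efficiently computable because the two certificates supply an explicit martingale.

\section{Conclusions}

We have answered Question~\eqref{q}: equilibria of adversarial team Markov games can be approximated in polynomial time with no discounting and no assumption on the dynamics. The exponents in our running time are large, and we have not optimized them. The main remaining question is whether a \emph{stationary} $\epsilon$-Nash equilibrium of the discounted game can be found in time polynomial in $1/\epsilon$ and the bit length of $\gamma$. It would also be interesting to extend the reduction to parity objectives.

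\appendix

\section{Additional Preliminaries}

\subsection{The Error of Linearization}

\begin{lemma}\label{lem:lin}
For team profiles $x$ and $z$, with $d_l=\|z_l-x_l\|_1$,
\[
\|z^\otimes-x^\otimes\|_1\le\sum_ld_l,\qquad \|z^\otimes-\Lin_x(z)\|_1\le\sum_{l'<l}d_{l'}d_l .
\]
Moreover, \eqref{eq:lin} holds for every mixed action of Min in $\cH,\cH_0,\dots,\cH_n$.
\end{lemma}

\begin{proof}
The first bound follows from the telescoping identity
\[
z^\otimes-x^\otimes=\sum_lz_1\otimes\dots\otimes z_{l-1}\otimes(z_l-x_l)\otimes x_{l+1}\otimes\dots\otimes x_n .
\]
The vector $\Lin_x(z)-x^\otimes$ is the same sum with $x$ in place of $z$ in the first $l-1$ factors. Applying the first bound to those factors gives the second bound.

In $\cH_1,\dots,\cH_n$ at most one $d_l$ is nonzero, so the error is $0$. In $\cH$ and $\cH_0$ we have $d_l\le2(|\alpha_l|+\psi_l)$, $|\alpha|\le2\rho$ and $\psi\le\mu$. Every pair of agents contains one other than $k$. Since $4\rho\le\mu$, the error is at most
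\[
4(|\alpha|+\psi)(|\alpha_{-k}|+\psi)\le4\big(2\rho|\alpha_{-k}|+(4\rho+\mu)\psi\big)\le8\chi.\qedhere
\]
\end{proof}

\subsection{Localization}

To \emph{confine} a player to a simplex at a state is to replace that player's actions there by a list of mixed actions, the vertices of the simplex. We allow repeated vertices. The result is again a finite zero-sum Markov game. Diameters are measured in the $\ell_1$ norm on probability vectors over the original actions.

\begin{lemma}\label{lem:loc}
Fix an auxiliary game $\cH'$, one of its players, an admissible rate $\theta$ and a rational tolerance $\eta>0$. Let $m\ge2$ bound the number of actions of that player. There is a sequence of games $\cH^{(0)}=\cH',\cH^{(1)},\dots$ that confine the player to nested simplices at every state, with the following properties.
\begin{enumerate}
\item The simplices of $\cH^{(j)}$ have diameter at most $2(1-1/m)^j$.
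\item $\|\val_\theta(\cH^{(j+1)})-\val_\theta(\cH^{(j)})\|\le\eta2^{-j-1}$.
\item $\cH^{(j)}$ is computable in time polynomial in $j$ and the encoding lengths of $\cH'$, $\theta$ and $\eta$.
\end{enumerate}
If $\theta>0$, the simplices shrink to a stationary policy whose guarantee $w$ satisfies $\|w-\val_\theta(\cH')\|\le\eta$. Both the policy and $w$ can be approximated within $2^{-j}$ in time polynomial in the same parameters.
\end{lemma}

\begin{proof}
Consider a simplex with vertices $u_1,\dots,u_m$. Every convex combination puts weight at least $1/m$ on some vertex. So the simplex is covered by $m$ pieces, where piece $h$ has the vertices $\frac1mu_h+(1-\frac1m)u_l$ for $l\in[m]$. Each piece is smaller by the factor $1-1/m$.

Fix a state. We claim that confining the player to one of the pieces preserves the whole value vector. For $\theta>0$, take a piece that contains the mixed action of an optimal stationary policy. For $\theta=0$, some fixed piece works along a sequence of rates tending to $0$, and we pass to the limit by (F3).

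Using Theorem~\ref{thm:oracle}, approximate the current value and the values of the $m$ confined games. This finds a piece that changes the value by at most $\eta2^{-j-1}/S$. Doing so once at each state leads from $\cH^{(j)}$ to $\cH^{(j+1)}$. The common denominator of the vertices grows by the factor $m$. This proves the three properties.

For $\theta>0$, the discounted value is continuous in the rewards and transitions. Hence $\val_\theta(\cH^{(j)})$ converges to the guarantee $w$ of the limit policy, and it lies within $\eta2^{-j}$ of $w$. Any vertex of a simplex of $\cH^{(j)}$ approximates the policy within the diameter.
\end{proof}

\section{Proof of the Extension to Uniform Equilibria}\label{app:ext}

This appendix proves Proposition~\ref{prop:ext}. Write $v=\val(\cH)$ and $v^i=\val(\cH_i)$. By stability,
\begin{equation}\label{eq:stable}
v-\delta\le v^0\le v,\qquad v^i\ge v^0-\delta\quad(i\in[n]).
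\end{equation}
Let $C$ be the largest of the constants given by Proposition~\ref{prop:cert} for these games. We use Ville's inequality: a nonnegative supermartingale that starts at $X_0$ ever reaches the level $c$ with probability at most $X_0/c$.

\subsection{From Gains to Rewards}

\begin{lemma}\label{lem:stop}
Run Max's rule for an auxiliary game with value $v'$ along a random play of $\cG$. Let $\omega$ be a stopping time and let $\eta\in[0,\frac14]$. Suppose that $\E\sum_{t<\omega\wedge T}G_t\ge-\eta$ for all $T$. Then, for all $T$,
\[
\E\Big[\sum_{t<\omega\wedge T}r_t+(T-\omega)^+v'(s_{\omega\wedge T})\Big]\ge T\big(v'(s_0)-2\delta-\eta\big)-C .
\]
For Min's rule, under the same hypothesis on $G'_t$, this expectation is at most $T(v'(s_0)+2\delta+\eta)+C$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:max2} at time $\omega\wedge T$ and take expectations. For all $T$ this gives
\[
\E\,v'(s_{\omega\wedge T})\ge v'(s_0)-\delta-\eta,\qquad \E\sum_{t<\omega\wedge T}(v'(s_t)-r_t-\delta)\le C\big(\tfrac12+\delta+\eta\big)\le C .
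\]
By the second bound, the expectation in the lemma is at least $\sum_{t<T}\E\,v'(s_{\omega\wedge t})-\delta T-C$. Now apply the first bound to each term. The statement for Min follows in the same way from \eqref{eq:min2}.
\end{proof}

\subsection{One Stage of the Regular Phase}

The lemmas of this subsection hold after every history of the regular phase, including histories reached by deviations. Define the \emph{slack} of stage $t$ as
\[
\varsigma_t=\Eb_t[G_t+G'_t].
\]

\begin{lemma}\label{lem:slack}
For every $b\in\cB$ we have $\E_{z_t^\otimes,b}\,G'_t\ge0$. Moreover, with $x$ the center at $s_t$,
\[
|\Eb_tG_t|\le\varsigma_t,\qquad \E_{\Lin_x(z_t),y_t}G_t+32\chi_t\le\varsigma_t .
\]
\end{lemma}

\begin{proof}
The team's mixed action has price $100\chi_t$ in $\cH$. By \eqref{eq:min1}, \eqref{eq:lin} and \eqref{eq:lip}, $\E_{z_t^\otimes,b}\,G'_t\ge92\chi_t\ge0$. Hence $\varsigma_t\ge\Eb_tG_t+92\chi_t$.

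The same mixed action has price $16\chi_t$ in $\cH_0$. By \eqref{eq:max1}, \eqref{eq:lin} and \eqref{eq:lip}, $\Eb_tG_t\ge-40\chi_t$. So $\varsigma_t\ge\Eb_tG_t$, and also $\varsigma_t\ge52\chi_t\ge-\Eb_tG_t$. Finally, $\E_{\Lin_x(z_t),y_t}G_t+32\chi_t\le\Eb_tG_t+40\chi_t\le\varsigma_t$.
\end{proof}

The next lemma is where the transfers are used. It says that the truncation in the definition of $\xi_{t,i}$ loses little.

\begin{lemma}\label{lem:score}
For every agent $i$ and every $a\in\cA_i$,
\[
|\xi_{t,i}(a)|\le33\mu,\qquad \nu_{t,i}\le33\mu\,\Eb_t|G_t|,\qquad f_{t,i}(a)\ge\xi_{t,i}(a)-\frac{4A}{\mu}\varsigma_t .
\]
\end{lemma}

\begin{proof}
We omit the index $t$, and write $f,\bar f,\xi,\nu$ for the quantities of agent $i$. The first bound holds because $\bar f$ takes values in an interval of length $33\mu$. For the second, draw $a$ and $a'$ independently from $z_i$. Then
\[
\nu=\tfrac12\E(\bar f(a)-\bar f(a'))^2\le\tfrac{33\mu}2\E|f(a)-f(a')|\le33\mu\,\E|f(a)|\le33\mu\,\Eb|G| .
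\]

For the third bound, let $(x,k,\rho)$ be the current chart, and let $\alpha$ describe the team's mixed action. Put $g(a)=\E_{(e_a,x_{-i})^\otimes,y}\,G$. Let $a^*$ minimize $g$, and put $\Delta(a)=g(a)-g(a^*)\ge0$. Nudges in $\cH_0$ have size $2\rho$, so $\alpha$ is realized there with total weight at most $\frac12$. We apply \eqref{eq:max1} to two modifications of this mixed action.

First, move weight $\frac12$ from the center to the transfer $(i,a,a^*)$. The expected gain falls by $\frac12\mu x_i(a)\Delta(a)$, and the price rises from $16\chi$ to $16\chi+8\mu^2x_i(a)$. By \eqref{eq:max1} and Lemma~\ref{lem:slack},
\[
\tfrac12\mu\,x_i(a)\big(\Delta(a)-32\mu\big)\le\E_{\Lin_x(z),y}\,G+32\chi\le\varsigma\qquad\text{for every }a\in\cA_i .
\]
Second, start again from $\alpha$ and redirect all nudges of agent $i$ to $a^*$. The price does not change, so in the same way $\sum_a\alpha_i(a)\Delta(a)\le\varsigma$.

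By Lemma~\ref{lem:lin} and \eqref{eq:lip}, $|f(a)-g(a)|\le2\rho\le\mu/2$. Therefore $f(a)-\min f\le\Delta(a)+\mu$, and $f(a)-\bar f(a)\le(\Delta(a)-32\mu)^+$. Since $z_i\le x_i+\alpha_i$, the two bounds give
\[
\sum_az_i(a)\big(f(a)-\bar f(a)\big)\le\frac{2A}{\mu}\varsigma+\varsigma\le\frac{3A}\mu\varsigma .
\]
The mean of $f$ under $z_i$ is $\Eb G\ge-\varsigma$. So the mean of $\bar f$ is at least $-4A\varsigma/\mu$, and $f(a)\ge\bar f(a)\ge\xi(a)-4A\varsigma/\mu$.
\end{proof}

\begin{lemma}\label{lem:budget}
For every $t$,
\[
U_t\ge\delta+\sum_{u\le t}\Big(\frac{\varsigma_u}2+\sigma\,\Eb_u|G_u|\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:max3}, \eqref{eq:min2} and \eqref{eq:stable}, along every play
\[
\sum_{u\le t}J_u\le(v^0-v)(s_{t+1})+(v-v^0)(s_0)+2\delta\le3\delta .
\]
So $U_{t+1}\ge\delta+\sum_{u\le t}\Eb_uJ_u$ for every outcome of stage $t$. The right side does not depend on that outcome, and $U_t=\Eb_tU_{t+1}$. Hence $U_t$ satisfies the same bound. Finally, since $|\kappa_u-1|\le\frac12$, Lemma~\ref{lem:slack} gives
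\[
\Eb_uJ_u=\varsigma_u+(\kappa_u-1)\Eb_uG_u+\sigma\,\Eb_u\Gamma_u\ge\frac{\varsigma_u}2+\sigma\,\Eb_u|G_u| .\qedhere
\]
\end{proof}

\subsection{The Tests}

All processes in this subsection are stopped at $\tau$.

\begin{lemma}\label{lem:innocent}
If agent $l$ follows $\pi_l$, then $l$ is accused with probability at most $3/\Lambda$, whatever the other players do.
\end{lemma}

\begin{proof}
Given the history, the updates of $Y_{t,l}$ and $W_{t,l}$ depend only on $a_{t,l}$, which has law $z_{t,l}$.

The score $\xi_{t,l}$ has mean $0$ and variance $\nu_{t,l}$, and $|\Lambda^2\xi_{t,l}|\le1$. Since $e^u\le1+u+u^2$ for $|u|\le1$, the mean of $\exp(-\Lambda^2\xi_{t,l})$ is at most $\exp(\Lambda^4\nu_{t,l})$. So $\exp(-\Lambda^2Y_{t,l})$ is a supermartingale. Thus $Y_{t,l}$ ever falls to $-1/\Lambda$ with probability at most $e^{-\Lambda}\le1/\Lambda$.

The factor that multiplies $W_{t,l}$ is positive and has mean $1$. Rounding adds at most $(t+2)^{-2}$. So $W_{t,l}+\sum_{u\ge t}(u+2)^{-2}$ is a nonnegative supermartingale that starts below $2$. Thus $W_{t,l}$ ever reaches $\Lambda$ with probability at most $2/\Lambda$.
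\end{proof}

Let $\zeta$ be the first $t$ with $U_t>4\delta\Lambda^2$, and let $\omega=\zeta\wedge\tau$. These times are used only in the analysis.

\begin{lemma}\label{lem:deviator}
Suppose that agent $i$ uses an arbitrary policy and all other players follow $\pi$. Then $\Pr(\zeta<\tau)\le1/\Lambda$, and $\E\sum_{t<\omega\wedge T}G_t\ge-3/\Lambda$ for all $T$.
\end{lemma}

\begin{proof}
Only $i$ deviates. So for $t<\tau$, the true expectation over stage $t$, given the history and $a_{t,i}$, is $\Eb_t[\,\cdot\mid i,a_{t,i}]$. Because $W$ is rounded up, it follows that $U_t/W_{t,i}$ is a nonnegative supermartingale. It starts at $4\delta$. If $\zeta<\tau$, then $W_{\zeta,i}<\Lambda$, and the ratio exceeds $4\delta\Lambda$ at time $\zeta$. Ville's inequality gives the first claim.

Put $T'=\omega\wedge T$; we may assume that $T'\ge1$. We have $U_{T'-1}\le4\delta\Lambda^2$, so Lemma~\ref{lem:budget} gives
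\[
\sum_{t<T'}\varsigma_t\le8\delta\Lambda^2,\qquad \sum_{t<T'}\Eb_t|G_t|\le\frac{4\delta\Lambda^2}\sigma=192S\Lambda^2 .
\]
Also $Y_{T'-1,i}>-1/\Lambda$, and so $Y_{T',i}\ge-1/\Lambda-33\mu$. By Lemma~\ref{lem:score} and \eqref{eq:params}, along every play
\begin{align*}
\sum_{t<T'}f_{t,i}(a_{t,i})&\ge Y_{T',i}-\Lambda^2\sum_{t<T'}\nu_{t,i}-\frac{4A}\mu\sum_{t<T'}\varsigma_t\\
&\ge-\frac1\Lambda-33\mu\,(1+192S\Lambda^4)-\frac{32A\delta\Lambda^2}{\mu}\ \ge\ -\frac3\Lambda .
\end{align*}
The left side has the same expectation as $\sum_{t<T'}G_t$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ext}}

\paragraph{Deviations of the adversary.} Suppose that the team follows $\pi$. By Lemma~\ref{lem:slack}, $G'_t$ has nonnegative conditional mean for $t<\tau$, whatever the adversary does. Apply Lemma~\ref{lem:stop} to Min's rule, with stopping time $\tau$ and $\eta=0$. By Lemma~\ref{lem:innocent}, $\Pr(\tau<\infty)\le3n/\Lambda$, and this bounds the contribution of the stages from $\tau$ on. Hence
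\[
V^T_s(\pi_{\rm team},\pi'_{\rm adv})\le v(s)+2\delta+\frac{3n}\Lambda+\frac CT .
\]

\paragraph{Deviations of an agent.} Suppose that only agent $i$ deviates. Lemmas~\ref{lem:stop} and~\ref{lem:deviator} give
\begin{equation}\label{eq:before}
\E\Big[\sum_{t<\omega\wedge T}r_t+(T-\omega)^+v^0(s_{\omega\wedge T})\Big]\ge T\Big(v^0(s)-2\delta-\frac3\Lambda\Big)-C .
\end{equation}
It remains to compare the rewards from stage $\omega$ on with $v^0(s_\omega)$, when $\omega<T$.

Suppose that $\omega=\tau$ and $i$ is accused. From then on the other agents play the centers. So whatever $i$ does is a mixed action of price $0$ in $\cH_i$. By \eqref{eq:max1}, the gains of the adversary's new rule have nonnegative conditional means. Apply Lemma~\ref{lem:stop} from stage $\tau$, with no stopping and with $\eta=0$. Together with \eqref{eq:stable}, it bounds the conditional expectation of the remaining rewards from below by
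\[
(T-\tau)(v^i(s_\tau)-2\delta)-C\ \ge\ (T-\tau)(v^0(s_\tau)-3\delta)-C .
\]
Otherwise, $\zeta<\tau$ or another agent is accused. By Lemmas~\ref{lem:innocent} and~\ref{lem:deviator}, this has probability at most $(3n+1)/\Lambda$. On this event we use only that rewards are nonnegative and that $v^0\le1$. Combining the two cases with \eqref{eq:before} and $v^0\ge v-\delta$,
\[
V^T_s(\pi'_i,\pi_{-i})\ge v(s)-6\delta-\frac{3n+4}\Lambda-\frac{2C}T .
\]
We have $\|\hat v-v\|\le\delta$, $7\delta\le1/\Lambda$ and $(3n+5)/\Lambda\le\frac25\epsilon$. So both inequalities in \eqref{eq:main} hold for $T\ge20C/\epsilon$.

\paragraph{Efficiency.} The rules are efficient by Proposition~\ref{prop:cert}. Each expectation in the tests is taken under a product distribution, and is a linear combination of an expected reward and transition probabilities. So it can be evaluated in polynomial time. The increments of $U$ and $Y$ up to stage $t$ have a common denominator, which is a fixed integer of polynomial length times a power of two of length $\poly(|\cG|,1/\epsilon,\log(t+2))$. The statistics $W$ are rounded, and they stay below $\Lambda$ until the phase ends. Hence all stored numbers have polynomial length. \qed

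\section{Convergence to Stable Charts}\label{app:conv}

\begin{lemma}[Recentering]\label{lem:recenter}
Let $(x,k,\rho)$ be the chart at $s$, let $i\in\{0,\dots,n\}$, and put $\rho'=\mu\rho/(20K)$. Let $\Sigma$ be a rational simplex of mixed actions of Min in $\cH_i$ at $s$, with diameter at most $(\rho')^2$. One can compute in polynomial time a chart $(x',k',\rho')$ with the following property. For each $(q,p)\in\Sigma$, the game $\cH$ of the new chart has a mixed action $(q',p')$ such that
\[
R^{\theta,w}(s,(q',p'),b)\le R^{\theta,w}(s,(q,p),b)\qquad\text{for all }b\in\cB,\ \theta\in(0,1],\ w\in[0,1]^\cS .
\]
\end{lemma}

\begin{proof}
Let $(q,p)\in\Sigma$ have profile $z$ and exposure $\chi$. It suffices to find a mixed action of the new chart with the same profile and with exposure $\chi'\le\chi/14$. Indeed, \eqref{eq:lin} then gives $\|q-q'\|_1\le8\chi+8\chi'$. The part of \eqref{eq:R} that depends on $q$ is the expectation of a function with values in $[0,2]$, so it changes by at most this amount. The price changes by $100\chi'-16\chi\le0$, and its coefficient $2-w(s)$ is at least $1$. So the residual changes by at most $108\chi'-8\chi\le0$.

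We realize $z$ in the new chart as follows. Suppose that $z_l\ge(1-d_l)x'_l$ for all $l$, where $d_l\ge0$ and $\sum_ld_l\le\rho'$. Then $\alpha'_l=z_l-(1-d_l)x'_l$ defines a mixed action with profile $z$ and exposure
\[
\chi'=\rho'\sum_{l\ne k'}d_l .
\]

\emph{Rounding.} Fix a vertex of $\Sigma$, with profile $\tilde z$ and exposure $\tilde\chi$. Put $g=\rho'/K$. The entries of the profile and the exposure are affine functions of the mixed action with values in $[0,1]$. So on $\Sigma$ they differ from those of the vertex by at most $(\rho')^2\le g$.

For each agent $l$, the numbers $(g\lfloor\tilde z_l(a)/g\rfloor-g)^+$ are multiples of $g$ and are at most $z_l(a)$. Their sum is at least $1-2gA_l$. Add the missing mass to an action $a^*$ that maximizes $\tilde z_l$, and call the resulting distribution $\hat x_l$. Since $z_l(a^*)\ge1/A_l-g\ge1/(2A_l)$, we have $\hat x_l\le(1+4gA_l^2)z_l$. Hence, for all mixed actions in $\Sigma$,
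\begin{equation}\label{eq:round}
z_l\ge(1-4gA_l^2)\,\hat x_l,\qquad \sum_l4gA_l^2\le4gA^2=\frac{\rho'}2 .
\end{equation}
The entries of $x$ are also multiples of $g$. So each of the three choices below is a chart.

\emph{Case 1: $i\ge1$.} Take $x'=(\hat x_i,x_{-i})$ and $k'=i$. Here $z_{-i}=x_{-i}$, so $d_l=0$ works for $l\ne i$, and \eqref{eq:round} covers agent $i$. Thus $\chi'=0$.

\emph{Case 2: $i=0$ and $\tilde\chi\ge8(\rho')^2$.} Take $x'=\hat x$ and $k'=k$. Then $\chi\ge7(\rho')^2$ on $\Sigma$, and \eqref{eq:round} gives $\chi'\le(\rho')^2/2\le\chi/14$.

\emph{Case 3: $i=0$ and $\tilde\chi<8(\rho')^2$.} Take $x'=(\hat x_k,x_{-k})$ and $k'=k$. Then $\chi\le9(\rho')^2$ on $\Sigma$. Transfers remove mass only from actions with $x_l(a)>0$, and these have $x_l(a)\ge\rho/K$. So $d_l=|\alpha_l|+K\psi_l/\rho$ works for $l\ne k$, and
\[
\sum_{l\ne k}d_l\le\frac{K\chi}{\mu\rho}=\frac{\chi}{20\rho'}\le\frac{\rho'}2 .
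\]
For agent $k$, \eqref{eq:round} allows $d_k\le\rho'/2$. Thus $\sum_ld_l\le\rho'$ and $\chi'\le\chi/20$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conv}]
If the algorithm returns, the charts are stable, because each approximation has error at most $\delta/10$. Otherwise $\val(\cH_i)(s^*)\le v(s^*)-\frac35\delta$ at some state $s^*$. By Lemma~\ref{lem:loc}, $u\le\val(\cH_i)+\delta/10$. Hence
\begin{equation}\label{eq:gain}
u(s^*)\le v(s^*)-\delta/2 .
\end{equation}

To execute Line~\ref{line:c}, approximate the $S$ differences $v(s)-u(s)$ within $\delta/(10S)$. There are $S+1$ multiples of $\delta/(4S)$ in $[0,\delta/4]$. One of them is at distance at least $\delta/(8S)$ from all the approximations. Take it as $c$. The approximations then determine $I$.

We claim that the value of $\cH$ after recentering is at most $\min(v,u+c)$. Let $v_\theta$ and $u_\theta$ be the values at rate $\theta$ of the old game $\cH$ and of the localized game. Put $w=\min(v_\theta,u_\theta+c)$. For all small $\theta>0$ we have $u_\theta\in[0,1]^\cS$. Moreover, $w$ equals $u_\theta+c$ on $I$ and equals $v_\theta$ outside $I$. We use two properties of \eqref{eq:R}. The residual at $s$ is nondecreasing in $w(s')$ for $s'\ne s$, and it does not increase when a nonnegative constant is added to $w$.
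\begin{itemize}
\item If $s\notin I$, the chart is unchanged. Min's optimal mixed action in the old game satisfies $R^{\theta,w}\le R^{\theta,v_\theta}\le0$.
\item If $s\in I$, apply Lemma~\ref{lem:recenter} to Min's optimal mixed action in the localized game. This gives a mixed action of the new chart with $R^{\theta,w}\le R^{\theta,u_\theta+c}\le R^{\theta,u_\theta}\le0$.
\end{itemize}
By (F2), the new value at rate $\theta$ is at most $w$. Letting $\theta\to0$ proves the claim.

By the claim and \eqref{eq:gain}, each improvement lowers $\sum_s\val(\cH)(s)$ by at least $\delta/4$. This sum lies in $[0,S/2]$, so there are at most $2S/\delta$ improvements. Each one increases $\log(1/\rho)$ by at most $\log(20K/\mu)$ at any state. So all charts have polynomial bit length. Min has at most $1+A+A^2$ actions at each state of each auxiliary game. The rewards and transitions of these games are obtained by evaluating $\cG$ at product distributions. Hence all calls to Theorem~\ref{thm:oracle} and to Lemmas~\ref{lem:loc} and~\ref{lem:recenter} take polynomial time.
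\end{proof}

\section{Policies with Certificates}\label{app:cert}

This appendix proves Proposition~\ref{prop:cert}. We construct Max's rule with exact real numbers, then round it, and finally describe the changes for Min.

\paragraph{Constants.} Put $\beta=\delta/12\le1/100$. Since $v\in[0,\frac12]^\cS$, we can compute a rational $\tilde v\in[0,\frac12]^\cS$ with $\|\tilde v-v\|\le\beta$. With $N$ as in \eqref{eq:rate}, let $L$ be the least power of two that is at least $200N^3/\beta^2$, and let $Z_0=2^L$. The number $L$ has polynomially many bits. Define
\[
h(Z)=\frac1{Z\log^2Z}\ \ (Z\ge Z_0),\qquad h(Z)=h(Z_0)\ \ (Z<Z_0),\qquad \varphi(Z)=\int_{Z_0}^Zh .
\]
Then $\varphi\le(\ln2)/L\le\beta$. Since $2^u\ge u^3/19$ for $u\ge0$, the choice of $L$ gives
\begin{equation}\label{eq:Zrate}
4Z^{-1/N}\le\frac{\beta^2}{2\log^2Z}\qquad(Z\ge Z_0).
\end{equation}
We take $C=1/h(Z_0)\ge Z_0$.

\paragraph{The exact rule.} The stages are divided into blocks. A counter $Z\ge Z_0$ starts at $Z_0$ and is updated at the end of each block. A block that starts with counter $Z$ has length $\ell=\lceil\beta Z\rceil\le2\beta Z$. It uses a rate $\theta\in[h(Z),(1+\beta)h(Z)]$. In the first block this is the rate of the stopping probability $h(Z_0)/2=2^{-M}$, where $M=L+2\log L+1$. In later blocks it is a dyadic number with $O(\log(Z/\beta))$ bits.

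Throughout the block, Max uses the stationary policy of Lemma~\ref{lem:loc} at rate $\theta$. The tolerance is a power of two between $\beta^2/(8\log^2Z)$ and $\beta^2/(2\log^2Z)$. Let $w$ be the guarantee of this policy. We have $\theta\le1/Z$ and $\beta/\log^2Z\le\theta\ell\le\beta$. By \eqref{eq:rate} and \eqref{eq:Zrate},
\begin{equation}\label{eq:err}
\|w-v\|\le\frac{\beta^2}{\log^2Z}\le\beta\theta\ell\le\beta .
\end{equation}
Rewards are nonnegative, so $w\in[0,1]^\cS$. At the end of the block, the counter becomes
\[
Z'=\max(Z_0,Z+X),\qquad\text{where }X=\sum_{t\in\text{block}}\big(r_t-\tilde v(s_t)+10\beta\big).
\]
Note that $|X|\le\ell\le2\beta Z$. In particular, the counter at stage $t$ is at most $Z_0+t$. For a stage $t$ of the block, put $\theta^\circ_t=\theta$ and
\[
G^\circ_t=w(s_{t+1})-w(s_t)+\theta\big(r_t-w(s_t)\big).
\]

\paragraph{Summing the gains.} The function $\ln h$ is $2$-Lipschitz as a function of $\ln Z$. So between $Z$ and $Z+X$, the function $h$ stays in $[(1-4\beta)h(Z),(1+5\beta)h(Z)]$, and hence within $5\beta\theta$ of $\theta$. Therefore
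\[
\theta X\le\varphi(Z+X)-\varphi(Z)+5\beta\theta\ell,\qquad \varphi(Z+X)=\varphi(Z')-\frac{Z'-Z-X}C .
\]
Consider a complete block that leads from state $s$ to state $s'$. By \eqref{eq:err} and $\|w-\tilde v\|\le2\beta$,
\begin{align*}
\sum_{t\in\text{block}}G^\circ_t&\le v(s')-v(s)+2\beta\theta\ell+\theta X-10\beta\theta\ell+2\beta\theta\ell\\
&\le v(s')-v(s)+\varphi(Z')-\varphi(Z)-\frac{Z'-Z-X}C-\beta\theta\ell .
\end{align*}
Over an initial part of a block, \eqref{eq:err} and $\theta\ell\le\beta$ show that $\sum(G_t^\circ+\beta\theta^\circ_t)$ exceeds the change in $v$ by at most $4\beta$. Let $\Omega\ge0$ be the sum of $Z'-Z-X$ over the blocks completed by time $T$. Adding up and using $\varphi\le\beta$,
\begin{equation}\label{eq:exact}
\sum_{t<T}(G^\circ_t+\beta\theta^\circ_t)+\frac\Omega C\le v(s_T)-v(s_0)+5\beta .
\end{equation}
The counter never falls below $Z_0$, so the sum of $X$ over the completed blocks is at least $-\Omega$. These blocks therefore contribute at most $\Omega+11\beta T$ to $\sum_{t<T}(v(s_t)-r_t)$. The unfinished block has at most $2\beta(Z_0+T)$ stages, and each contributes at most $\frac12$. Since $\delta=12\beta$,
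\begin{equation}\label{eq:deficit}
\sum_{t<T}(v(s_t)-r_t-\delta)\le\Omega+\beta Z_0\le\Omega+\beta C .
\end{equation}

\paragraph{Rounding.} Let $c_t$ be a power of two between $\beta/(4(t+1)^2)$ and $\beta/(2(t+1)^2)$. Then $\sum_tc_t\le\beta$. At stage $t$, compute dyadic approximations $\theta_t\in[0,1]$, $w_t\in[0,1]^\cS$ and $y_t\in\Delta(\cB)$ of the rate, the guarantee and the current mixed action. Each has error at most $c_t/20$, measured in the $\ell_1$ norm for $y_t$. Define
\[
D_t=w_t(s_{t+1})-w_t(s_t),\qquad G_t=D_t+\theta_t\big(r_t-w_t(s_t)\big)+c_t,\qquad \Gamma_t=|D_t|+\theta_t+c_t .
\]
Then $G_t$ is a gain and $|G_t|\le\Gamma_t$.

By (F1), the exact residual \eqref{eq:R} is nonnegative against every mixed action $(q,p)$. The three roundings change it by at most $(1+4+4)c_t/20\le c_t$. Hence $\E_{q,y_t}G_t+p(2-w_t(s_t))\ge0$, which implies \eqref{eq:max1}.

Also $|G_t-G^\circ_t|\le2c_t$, so \eqref{eq:exact} gives
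\begin{equation}\label{eq:rounded}
\sum_{t<T}G_t+\beta\Theta+\frac\Omega C\le v(s_T)-v(s_0)+8\beta,\qquad\text{where }\Theta=\sum_{t<T}\theta_t .
\end{equation}
Together with \eqref{eq:deficit}, this proves \eqref{eq:max2}.

\paragraph{The variation bound.} Define
\[
F_t(s)=\sum_{s'\in\cS}|w_t(s)-w_t(s')|,\qquad m_t=\sum_{s'\in\cS}\sign\big(w_t(s_t)-w_t(s')\big)\in[-S,S],
\]
with $\sign(0)=0$. When $s$ moves from $s_t$ to $s_{t+1}$, each term of $F_t$ increases by at least its sign times $D_t$, by convexity. The term $s'=s_t$ has sign $0$ and increases by exactly $|D_t|$. Therefore
\[
|D_t|+m_tD_t\le F_t(s_{t+1})-F_t(s_t).
\]

The vector $w_t$ changes only through rounding and at the ends of blocks. By \eqref{eq:err},
\[
\sum_{t<T-1}\|w_{t+1}-w_t\|\le\frac\beta{10}+2\Big(\beta\sum_{t<T}\theta^\circ_t+\beta\Big)\le1+\Theta .
\]
We have $0\le F_t\le S$ and $\|F_{t+1}-F_t\|\le2S\|w_{t+1}-w_t\|$. Telescoping gives
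\[
\sum_{t<T}(|D_t|+m_tD_t)\le S+2S(1+\Theta).
\]
Since $|G_t-D_t|\le\theta_t+c_t$, it follows that
\[
\sum_{t<T}(\Gamma_t+m_tG_t)\le S+2S(1+\Theta)+2S(\Theta+\beta)\le4S(1+\Theta).
\]
Multiply this by $\sigma=\beta/(4S)$ and add \eqref{eq:rounded}. The terms $\beta\Theta$ cancel, and we obtain \eqref{eq:max3} with $\kappa_t=1+\sigma m_t$.

\paragraph{Running time.} The rule stores $t$, the start of the current block, $Z-Z_0$ and the running sum $X$. In the first block it does not write down $Z_0$. It detects the end of that block by comparing $L$ with the bit length of the integer $t/\beta$. The first rate is admissible, and $M$ and the tolerance have polynomially many bits. After the first block we have $t\ge\beta Z_0$, so $Z\le t/\beta+t$. Then $Z$, $\theta$ and the tolerance can be written in binary with $\poly(|\cG|,\log(t/\beta))$ bits. In both cases Lemma~\ref{lem:loc} supplies the approximations within the stated time. Its procedure is deterministic, so all approximations within a block refer to the same exact policy and guarantee.

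\paragraph{Min's rule.} Use Lemma~\ref{lem:loc} for Min, with the same constants, and put
\[
X=\sum_{t\in\text{block}}\big(\tilde v(s_t)-r_t+10\beta\big),\qquad G'_t=-D_t-\theta_t\big(r_t-w_t(s_t)\big)+c_t .
\]
By (F1), the exact residual is now nonpositive against every $b$. After rounding, $\E_{q_t,b}\,G'_t\ge p_t(2-w_t(s_t))\ge p_t$, which is \eqref{eq:min1}. The proofs of \eqref{eq:deficit} and \eqref{eq:rounded} use only bounds on absolute differences among $r_t$, $v$, $\tilde v$ and $w$. They therefore remain valid when all four change sign, and this gives \eqref{eq:min2}. \qed

\end{document}
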